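\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\E{\mathcal E}\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ov}{\overline}
\newcommand{\sH}{\mathsf H}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}\newcommand{\cC}{\mathcal C}\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\bW}{\mathbf W}\newcommand{\bJ}{\mathbf J}\newcommand{\bD}{\mathbf D}
\newcommand{\bq}{\mathbf q}\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
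\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear dispersion around the Abrikosov lattice]{Nonlinear dispersion and scattering around the Abrikosov lattice in the Lowest Landau Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Lowest Landau Level equation near the hexagonal Abrikosov lattice, in the whole plane and in three dimensions, with no periodicity assumption on the perturbation. Modulo local phases and translations, a perturbation of size $\eps$ follows the linear dispersive flow with an error $o(\eps)$ in the energy norm. This holds up to times $\exp(o(1/\eps))$ in the plane, and for all times in three dimensions. In the plane, we construct global solutions which converge to the lattice and scatter to prescribed Tkachenko waves. In three dimensions, every linear wave of finite energy is the asymptotic state of a nonlinear solution.
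\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The equation}

Let $\E$ be the Fock--Bargmann space of the functions $u\in L^2(\C)$ such that $e^{|z|^2/2}u$ is entire. The orthogonal projector $\Pi$ on $\E$ has kernel $\pi^{-1}\exp(z\ov w-|z|^2/2-|w|^2/2)$, and this formula extends it to functions of exponential growth. For $d\in\{0,1\}$, we consider
\begin{equation}\label{LLL}\tag{LLL}
i\partial_tu+\Delta_su=\Pi(|u|^2u)-\beta u,\qquad u=\Pi u,\qquad (t,z,s)\in\R\times\C\times\R^d.
\end{equation}
The constant $\beta$ can be removed by a phase rotation, and it will be chosen so that the lattice is at rest. If $d=0$ there is no variable $s$, and \eqref{LLL} is the usual planar equation.

\subsection{The Physics of \eqref{LLL}}

The planar equation describes a flat Bose--Einstein condensate in fast rotation. The case $d=1$ describes a condensate which is extended along its axis, so that the vortices are lines. It is the lowest level of the averaged equation derived in \cite{FMS}. The vortices form a hexagonal array, whose oscillations are called Tkachenko waves \cite{Tk} and have been observed \cite{Cod}. In the lowest Landau level these waves are very soft: their frequency is quadratic in the wave number \cite{SHM}. They also interact through resonant three-wave processes \cite{MS}. The basic dynamical question is whether a disturbance of the lattice is nevertheless carried away to infinity.

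\subsection{Mathematical results}

The study of \eqref{LLL} goes back to \cite{ABN,Nier,GGT}. The static problem was settled recently: Di Fratta and Slastikov \cite{DS} and Cheng \cite{Cheng} deduce from the Gaussian certificate of \cite{OAI} that the hexagonal lattice minimizes the Abrikosov ratio. We do not use this fact. The Hessian at the lattice was analyzed in \cite{Nier,Cheng}, and by Sigal and Tzaneteas \cite{ST} for the dissipative Ginzburg--Landau flow.

For the Hamiltonian flow, Germain, Schwinte and Thomann \cite{GST} proved stability and $t^{-1/3}$ decay for the linearized equation on a strip. They raised the questions of the nonlinear problem and of non-periodic perturbations. In the plane, the linearized flow decays at best like $t^{-1}$ and the perturbation equation is quadratic. Moreover the dispersion relation is built from theta functions, and its space-time resonances are not known.

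Our method is closest to the one by which Nakanishi \cite{Nak} solved the final state problem for NLS: weak convergence is obtained by duality and made strong by a conservation law. It was adapted to constant backgrounds in \cite{GNT2,KMV}, and global dispersive solutions of the planar Gross--Pitaevskii equation were built in \cite{GNT1}. The definition of the radiation as a weak limit is also classical, see \cite{Tao}. We use this mechanism quantitatively, forward as well as backward in time, in variables attached to the moving vortices.

\subsection{The Abrikosov lattice and its deformations}

Set $\sigma(a,b)=\Im(\ov ab)$. The magnetic translations
$$T_au(z)=e^{i\sigma(a,z)}u(z-a),\qquad T_aT_b=e^{i\sigma(a,b)}T_{a+b},$$
are symmetries of \eqref{LLL}. For $\xi=(\theta,y)\in\fg:=\R\times\C$ we write $e^\xi=e^{i\theta}T_y$, and $\xi u=\frac{d}{dr}e^{r\xi}u\big|_{r=0}$.

Let $\omega_1=(2\pi/\sqrt3)^{1/2}$, $\omega_2=e^{2i\pi/3}\omega_1$ and $\Lambda=\Z\omega_1+\Z\omega_2$. Since $\sigma(\omega_1,\omega_2)=\pi$, the operators $\tau_j=T_{\omega_j}$ commute, and we put $\tau_\lambda=\tau_1^{n_1}\tau_2^{n_2}$ for $\lambda=n_1\omega_1+n_2\omega_2$. Up to a factor, there is exactly one bounded function $\Phi=\Pi\Phi$ which is fixed by all the $\tau_\lambda$. Its zeros are simple and form a coset $z_0+\Lambda\neq\Lambda$, see \cite[Section 2]{GST}. We normalize the mean of $|\Phi|^2$ to be $1$ and let $\beta$ be the mean of $|\Phi|^4$. Then $\Phi$ is a static solution, the \emph{Abrikosov lattice}. The linearized equation is
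\begin{equation}\label{lin}
i\partial_tv+\Delta_sv=\cL v,\qquad \cL v=\Pi\big(2|\Phi|^2v+\Phi^2\ov v\big)-\beta v.
\end{equation}
Its flow $S(t)$ preserves $Q(v)=\|\nabla_sv\|_{L^2}^2+\Re\jap{\cL v,v}$. The nonlinear flow preserves
$$E(\Phi+v)=Q(v)+\int\Big(2|v|^2\Re(\ov\Phi v)+\frac12|v|^4\Big).$$

The form $Q$ does not control $\|v\|_{L^2}$, because slowly varying phases and translations cost very little energy. We therefore compare $u$ with a different copy of $\Phi$ near each vortex. Let $\sH$ be the real Hilbert space of the $f$ such that $e^{|z|^2/2}f$ is entire and
$$\|f\|_\sH^2=\int_\C|f|^2e^{-2|z|_1}<\infty,\qquad |x_1\omega_1+x_2\omega_2|_1=|x_1|+|x_2|.$$
Since the zero $z_0$ is simple, for $f\in\sH$ there is a unique $\fn(f)\in\fg$ such that $Pf:=f-\fn(f)\Phi$ vanishes at $z_0$ and $Pf(0)/\Phi(0)$ is real. For sequences on $\Lambda$ we write $\nabla_jy_\lambda=y_{\lambda+\omega_j}-y_\lambda$. Below, $\delta_0>0$ is a small absolute constant.

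\begin{df}\label{dfframe}
A \emph{frame} for $u=\Pi u$ is a family $h_\lambda=(\theta_\lambda,y_\lambda)\in\fg$, $\lambda\in\Lambda$, continuous in $s$ (and in $t$ for a solution), with the following properties. Setting $g_\lambda=\tau_\lambda e^{h_\lambda}$ and
\begin{equation}\label{gamma}
W_\lambda=g_\lambda^{-1}u-\Phi,\qquad \gamma_{\lambda,j}=\big(\nabla_j\theta_\lambda-2\sigma(y_\lambda,\omega_j)-\sigma(y_\lambda,\nabla_jy_\lambda),\ \nabla_jy_\lambda\big),
\end{equation}
we have $\fn(W_\lambda)=0$ and $\|W_\lambda\|_\sH+|\gamma_{\lambda,j}|\le\delta_0$ for all $\lambda,j,s$.
\end{df}

Thus $y_\lambda$ is the displacement of the vortex $z_0+\lambda$, and $W_\lambda$ is the distortion of the lattice seen from this vortex. We put $Z_\lambda=g_\lambda^{-1}\nabla_su$ (absent if $d=0$) and
$$\bW=(W,Z),\qquad \|\bW\|^2=\int_{\R^d}\sum_\lambda\big(\|W_\lambda\|_\sH^2+\|Z_\lambda\|_\sH^2\big)\,ds.$$
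The linearization of the map $v\mapsto\bW$ for $u=\Phi+v$ is
$$\bJ v=\big(Jv,(\tau_\lambda^{-1}\nabla_sv)_\lambda\big),\qquad (Jv)_\lambda=P\tau_\lambda^{-1}v.$$
We will see that $\|\bJ v\|^2\approx Q(v)$. The \emph{energy space} $\cH$ is the completion of $H^1(\R^d;\E)$ for $Q^{1/2}$, and $S(t)$ acts on it isometrically.

\subsection{Results obtained}

In \textit{Section \ref{s2}}, we diagonalize \eqref{lin} and compute its dispersion relation $\mu$. We also introduce a class $\cD$ of linear waves, whose data are dense in $\cH$ and which decay like $t^{-1-d/2}$.

\medskip

In \textit{Section \ref{s3}}, we expand the energy as $E=\bq(\bW)+\text{cubic terms}$, where $\bq$ is a bounded quadratic form with $\bq(\bJ v)=Q(v)$. This gives the a priori bound $\|\bW\|^2\approx E$, which is our starting point but carries no information on dispersion.

\medskip

In \textit{Section \ref{s4}}, we compare the nonlinear and linear flows. A perturbative argument stops at times of order $\eps^{-1}$. We go much further.

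\begin{theorem}[The linear flow governs small perturbations]\label{thmA}
Let $v_0\in H^3(\R^d;\E)$. For $\eps>0$ small, the solution of \eqref{LLL} with datum $\Phi+\eps v_0$ is global and has a frame for all times. Let $e_\eps(t)=\|\bW(t)-\eps\bJ S(t)v_0\|$.
\begin{enumerate}[$(i)$]
\item If $d=1$, then $\displaystyle\sup_{t\in\R}e_\eps(t)=o(\eps)$ as $\eps\to0$.
\item If $d=0$, then $\displaystyle\sup_{|t|\le T_\eps}e_\eps(t)=o(\eps)$ whenever $\eps\log T_\eps\to0$.
\end{enumerate}
If $S(t)v_0$ belongs to $\cD$, then $e_\eps(t)\lesssim\eps^{3/2}$ for $d=1$, and $e_\eps(t)\lesssim\eps^{3/2}\log^{1/2}(2+|t|)$ for $d=0$.
\end{theorem}

Since linear waves disperse, the lattice heals to leading order. For $d=1$ the distortion, initially of order $\eps$, satisfies
\begin{equation}\label{heal}
\limsup_{t\to\pm\infty}\ \sup_{\lambda,s}\|W_\lambda(t,s)\|_\sH=o(\eps).
\end{equation}
For $d=0$ the same supremum is $o(\eps)$ when $1\ll|t|\le T_\eps$. No spatial weight is imposed on $v_0$, and no resonance condition is used.

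\medskip

In \textit{Section \ref{section5}}, we turn to exact asymptotics as $t\to+\infty$. When $d=0$, we call $\phi\in\cD$ \emph{non-resonant} if $\nabla\mu$ is injective on its spectrum $\Sigma$, and $\mu(2k)\notin\{0,2\mu(k)\}$ for $k\in\Sigma$. This covers all the long Tkachenko waves in $\cD$, namely those with $\Sigma\subset\{|k|<k_0\}$ for an absolute $k_0>0$. It also covers narrow wave packets around almost every frequency.

\begin{theorem}[Scattering solutions in the plane]\label{thmB}
Let $d=0$ and let $\phi\in\cD$ be non-resonant. For $\eps>0$ small, there is a global bounded solution of \eqref{LLL}, with a frame for all times, such that
$$\|W(t)-\eps J\phi(t)\|\lesssim\eps^{3/2}\jap t^{-1/2},\qquad t\ge0.$$
In particular $\sup_\lambda\|W_\lambda(t)\|_\sH\lesssim\eps\jap t^{-1/2}$.
\end{theorem}

\begin{theorem}[Scattering for vortex lines]\label{thmC}
Let $d=1$.
\begin{enumerate}[$(i)$]
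\item For every $v_+\in\cH$, of any size, there is a bounded solution of \eqref{LLL} with a frame on some interval $[T_0,\infty)$, such that
$$\|\bW(t)-\bJ S(t)v_+\|\to0\qquad\text{as }t\to+\infty.$$
It is global if $v_+$ is small.
\item Let $u(0)-\Phi\in H^3(\R;\E)$ be small in $H^1$. There is $v_+\in\cH$ such that $\bq(\bW(t),\bJ S(t)f)\to Q(v_+,f)$ for all $f\in\cH$. The lower and upper limits of $\|\bW(t)-\bJ S(t)v_+\|^2$ are both comparable to $E-Q(v_+)$, which is nonnegative.
\item For the solutions of Theorem \ref{thmA}, $\|v_+-\eps v_0\|_\cH=o(\eps)$ and $E-Q(v_+)=o(\eps^2)$.
\end{enumerate}
\end{theorem}

\subsection{Perspectives}

We do not prove full asymptotic stability. For $d=1$, this would mean that the non-radiated energy $E-Q(v_+)$ vanishes, whereas we show that it is a vanishing fraction of $E$. For $d=0$, we do not control arbitrary data beyond the exponential time scale, except through the a priori bound. Going further seems to require a description of the three-wave resonances of $\mu$ in the whole Brillouin zone.

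\section{Linearized analysis around the hexagonal lattice}\label{s2}

\subsection{Bloch decomposition}

Let $K$ be the Voronoi hexagon of $\Lambda$ and $\Phi_k=T_k\Phi$. Then $\tau_\lambda\Phi_k=e^{2i\sigma(\lambda,k)}\Phi_k$. As $k$ runs over $\C/\Lambda$ we obtain each character of $\Lambda$ once, and the corresponding joint eigenspace is $\C\Phi_k$. By Floquet theory, $\alpha\mapsto v=\int_K\alpha(k)\Phi_k\,dk$ is a multiple of a unitary map from $L^2(K)$ onto $\E$. We write $\alpha^\sharp(k)=\ov{\alpha(-k)}$.

\begin{lemma}\label{lemBloch}
The operator $\cL$ acts by $\alpha\mapsto a\alpha+b\alpha^\sharp$, where $a=2\vartheta-\beta$,
$$\vartheta(k)=\sum_{\lambda\in\Lambda}e^{-|k+\lambda|^2},\qquad b(k)=e^{-|k|^2}\sum_{\lambda\in\Lambda}e^{-|\lambda|^2-2\ov k\lambda},\qquad\beta=\vartheta(0).$$
\end{lemma}

\begin{proof}
The kernel of $\Pi$ gives $\Pi e^{2i\sigma(\zeta,\cdot)}\Pi=e^{-|\zeta|^2/2}T_\zeta\Pi$. Moreover $T_\lambda\Phi=\epsilon_\lambda\Phi$ with $\epsilon_\lambda=\epsilon_{-\lambda}=\pm1$. Taking $\zeta=k+\lambda$, we obtain the Fourier series
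$$\Phi\ov{\Phi_k}=\sum_\lambda\epsilon_\lambda e^{-|k+\lambda|^2/2-i\sigma(k,\lambda)}e^{-2i\sigma(k+\lambda,z)}.$$
Hence $|\Phi\ov{\Phi_k}|^2$ has mean $\vartheta(k)$, and $\Phi^2\ov{\Phi_k\Phi_{-k}}$ has mean $b(k)$. In other words $\Pi(|\Phi|^2\Phi_k)=\vartheta(k)\Phi_k$ and $\Pi(\Phi^2\ov{\Phi_{-k}})=b(k)\Phi_k$.
\end{proof}

These symbols appear in \cite{Nier,ST,Cheng}. The following bound is proved in Appendix \ref{appA}.

\begin{prop}\label{proppos}
On $K$ we have $0.03\,|k|^4e^{-|k|^2}\le a-|b|\lesssim|k|^4$, and $b=\beta e^{-|k|^2}+O(|k|^6)$.
\end{prop}

Let $Q_\perp(v)=\Re\jap{\cL v,v}$ for $v\in\E$. Its density in $k$ is a constant times
$$(a-|b|)(|\alpha|^2+|\alpha^\sharp|^2)+|b|\,|\alpha+e^{i\arg b}\alpha^\sharp|^2.$$
Therefore
\begin{equation}\label{Qequiv}
Q_\perp(v)\approx\int_K\big(|\alpha+\alpha^\sharp|^2+|k|^4|\alpha-\alpha^\sharp|^2\big)\,dk.
\end{equation}

\subsection{Dispersive waves}

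If $p\in\R^d$ is dual to $s$, the frequencies of \eqref{lin} are $\pm\mu$, with
$$\mu(k,p)=\big((a(k)+p^2)^2-|b(k)|^2\big)^{1/2}.$$
The function $\mu^2$ is real analytic, $\Lambda$-periodic and invariant under rotation by $\pi/3$. Proposition \ref{proppos} then gives $\mu(k,0)=c|k|^2(1+O(|k|^2))$ with $c>0$, and this expansion can be differentiated. At $p=0$ the mixed derivatives of $\mu$ vanish and $\partial_p^2\mu=2a/\mu>0$. Thus the analytic function $\det\nabla^2\mu$ is not identically zero on the connected set $\{k\notin\Lambda\}$, and its zero set is negligible. When $d=0$, the same expansion justifies the examples of non-resonant waves given in the introduction.

We let $\cD$ be the set of solutions $\phi=\phi_++\phi_-$ of \eqref{lin} of the form
\begin{equation}\label{waves}
\phi_+=\int e^{-it\mu+ips}\alpha_1\Phi_k\,dk\,dp,\qquad\phi_-=\int e^{it\mu-ips}\ov{\alpha_2}\,\Phi_{-k}\,dk\,dp,
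\end{equation}
where $\alpha_1,\alpha_2$ are smooth and
\begin{equation}\label{eigen}
(a+p^2)\alpha_1+b\alpha_2=\mu\alpha_1,\qquad\ov b\alpha_1+(a+p^2)\alpha_2=-\mu\alpha_2.
\end{equation}
The support $\Sigma$ of $(\alpha_1,\alpha_2)$ is called the spectrum of $\phi$. It is required to be a compact subset of $\{k\in\mathring K\setminus\{0\},\ \det\nabla^2\mu\neq0\}$. The data of these waves are dense in $\cH$.

\section{Frames and the energy}\label{s3}

\subsection{Sequences with values in $\sH$}

The complexification of $\sH$ is $\sH_\C=\{(f,\ov g):f,g\in\sH\}$, in which $\sH$ is embedded as $(f,\ov f)$. Real-linear operators are extended complex-linearly. We use the Fourier transform $V_\lambda=\int_Ke^{-2i\sigma(\lambda,k)}\widehat V(k)\,dk$, with $\widehat V(k)\in\sH_\C$, and write $m(D)$ for the multiplier with symbol $m(k)$. The operator
$$(\cC V)_{\lambda,j}=\tau_j^{-1}V_\lambda-V_{\lambda+\omega_j}$$
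has symbol $\cC(k)=(\tau_j^{-1}-\varpi_j)_{j=1,2}$, where $\varpi_j=e^{-2i\sigma(\omega_j,k)}$. If $V_\lambda=\tau_\lambda^{-1}v$ with $v\in\E$, then $\cC V=0$ and
$$\widehat V(k)=(\alpha\Phi_k,\alpha^\sharp\ov{\Phi_{-k}})\in\cB_k:=\C(\Phi_k,0)+\C(0,\ov{\Phi_{-k}}).$$
Let $\Omega$ be the parallelogram spanned by $\omega_1,\omega_2$. We record that, for $\xi=(\theta,y)$,
\begin{equation}\label{unip}
\tau_j^{-1}(\xi\Phi)=\xi\Phi+2\sigma(y,\omega_j)\,i\Phi.
\end{equation}

\begin{lemma}\label{lemfiber}
\begin{enumerate}[$(i)$]
\item Uniformly in $k\in K$ and $f\in\sH_\C$,
$$\|f\|\lesssim\|f\|_{L^2(\Omega)}+\|\cC(k)f\|,\qquad\operatorname{dist}(f,\cB_k)\lesssim\|\cC(k)f\|.$$
\item If $k\neq0$, then $P$ is injective on $\cB_k$. The restriction of $P\cC(k)$ to $P\sH_\C$ has closed range and kernel $P\cB_k$.
\item For $v\in\E$, $\|Jv\|^2\lesssim Q_\perp(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
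$(i)$ For $\nu=n_1\omega_1+n_2\omega_2$ let $F(\nu)=\varpi_1^{-n_1}\varpi_2^{-n_2}\tau_\nu^{-1}f|_\Omega$. Young's inequality, applied in each coordinate, gives
$$\sum_\nu e^{-2|\nu|_1}\|F(\nu)-F(0)\|^2\lesssim\sum_{\nu,j}e^{-2|\nu|_1}\|\nabla_jF(\nu)\|^2.$$
This yields the first bound. The restriction map $\sH\to L^2(\Omega)$ is compact by Montel's theorem, so $\cC(0)$ has closed range. Its kernel is $\cB_0$, which proves the second bound for $k=0$. The general case follows by conjugating with $T_{\pm k}$.

$(ii)$ By \eqref{unip} the $\tau_j$ are unipotent on $\fg_\C\Phi=\ker P$, while $(\varpi_1,\varpi_2)\neq(1,1)$. Hence $\cB_k\cap\ker P=\{0\}$ and $P\cC(k)P\cB_k=\{0\}$. Conversely, let $f=Pf$ satisfy $P\cC(k)f=0$. The space $\C f+\fg_\C\Phi$ is invariant under the $\tau_j^{-1}$, so $f+\fg_\C\Phi$ contains a joint eigenvector with eigenvalues $\varpi_j$. Thus $f\in P\cB_k$. The range is closed because $P\cC(k)-\cC(k)$ has finite rank.

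$(iii)$ In $\sH$ we have $\Phi_{\pm k}=\Phi\pm\xi\Phi+O(|k|^2)$ with $\xi=(0,k)$. Hence $(\Phi_k,-\ov{\Phi_{-k}})\in\fg_\C\Phi+O(|k|^2)$, and
$$\|\widehat{Jv}(k)\|\lesssim|\alpha+\alpha^\sharp|+|k|^2|\alpha-\alpha^\sharp|.$$
We conclude by \eqref{Qequiv}.
\end{proof}

\subsection{Local expansions}

The commutation rule for magnetic translations shows that $g_\lambda^{-1}g_{\lambda+\omega_j}=\tau_je^{\gamma_{\lambda,j}}$. Therefore
\begin{equation}\label{compat}
\tau_j^{-1}(\Phi+W_\lambda)=e^{\gamma_{\lambda,j}}(\Phi+W_{\lambda+\omega_j}),\qquad\tau_j^{-1}Z_\lambda=e^{\gamma_{\lambda,j}}Z_{\lambda+\omega_j}.
\end{equation}
The map $(\xi,f)\mapsto\fn(e^{-\xi}(\Phi+f)-\Phi)$ involves only point values of $f$, so it is smooth on $\fg\times\sH$. Its $\xi$-derivative at the origin is $-\mathrm{Id}$. We will refer to the implicit function theorem for this map as (IFT).

For a sequence $f$ we put $f^*_\lambda=\sum_\nu e^{-c|\nu|}\|f_{\lambda+\nu}\|$, where $c>0$ is small and may be decreased finitely many times. Then $\|f^*\|_{\ell^r}\lesssim\|f\|_{\ell^r}$. A sequence $F$ attached to framed functions is \emph{local of order $m$} if, for $m\le n\le4$,
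$$F=\sum_{j=m}^{n-1}F_j(W,\dots,W)+O\big((W^*)^n\big).$$
Here $F_j$ is $j$-linear, commutes with the shifts of $\Lambda$, and satisfies $\|F_j(f^1,\dots,f^j)_\lambda\|\lesssim\prod_i(f^i)^*_\lambda$ for arbitrary sequences $f^i$. Implicit constants do not depend on $\delta_0$.

\begin{lemma}\label{lemlocal}
Let $u$ be framed.
\begin{enumerate}[$(i)$]
\item $\gamma_{\lambda,j}$ is a smooth function of $W_\lambda$ which vanishes at $0$, and $\|u\|_{L^\infty}\lesssim1$.
\item Let $\kappa>0$. For the norm $\sup_ze^{-\kappa|z|}|\cdot|$, the sequence $W$ and its $z$-derivatives are local of order one, while $Z$ and its $z$-derivatives are $O(Z^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim on $\gamma$ follows from \eqref{compat} and (IFT). Since $|\nabla_jy|\le\delta_0$, any point $\lambda+y_\lambda+z$ is at a bounded distance from some $\lambda'+y_{\lambda'}$ with $|\lambda'-\lambda|\lesssim\jap z$. Near that point, $|u|$ and $|\nabla_su|$ are translates of $|\Phi+W_{\lambda'}|$ and $|Z_{\lambda'}|$. This gives the bounds on $u$ and $Z$.

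Now let $\nu\in\Lambda$, and let $\mathsf s$ be the sum of the $\|W_{\lambda'}\|$ along a shortest lattice path from $\lambda$ to $\lambda+\nu$. We have $g_\lambda^{-1}g_{\lambda+\nu}=\tau_\nu e^\xi$, where $\xi$ is a polynomial of degree two in the $\gamma$'s along the path and $|\xi|\lesssim\jap\nu\mathsf s$. On $\nu+\Omega$ we write
$$\Phi+W_\lambda=\tau_\nu e^\xi(\Phi+W_{\lambda+\nu})$$
and take the Taylor expansion of the right-hand side in the $W_{\lambda'}$. The multilinear terms have coefficients $O(\jap\nu^C)$. The remainder of order $n$ is $O(\jap\nu^C\mathsf s^n)$: this is Taylor's formula if $\jap\nu\mathsf s\le1$, and otherwise it follows from the boundedness of $u$. The weight $e^{-\kappa|z|}$ absorbs $\jap\nu^C$. Derivatives are handled by writing $W=\Pi W$ and $Z=\Pi Z$.
\end{proof}

It follows that projected products such as $\Pi(|W|^2\Phi)$, and the action of $\gamma$ on $W$, are local of order two with values in $\sH$. In particular \eqref{compat} gives
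\begin{equation}\label{CW}
\cC W=\gamma\Phi+(\text{local of order two}),\qquad\cC Z=O(W^*Z^*).
\end{equation}

We call a framed function \emph{localized} if $u-\Phi\in H^3(\R^d;\E)$ and $h\in(L^2\cap C_b)(\R^d;\ell^2)$. If $v\in H^3(\R^d;\E)$ is small in $L^\infty$, then (IFT), applied to each $\tau_\lambda^{-1}v$, provides a localized frame for $\Phi+v$. It satisfies
\begin{equation}\label{init}
\|\bW-\bJ v\|\lesssim\|v\|_{L^\infty}\|v\|_{H^1(\R^d;\E)}.
\end{equation}

\subsection{Expansion of the energy}

In the next two propositions $d=0$, or equivalently $s$ is frozen. We write $\|W\|_r$ for the norm of $\ell^r(\Lambda;\sH)$. Fix $\chi\in C_c^\infty(\C)$ with $\chi\ge0$, $\chi>0$ on $\ov\Omega$, and $\sum_\lambda\chi(\cdot-\lambda)=1$. If $u$ is framed, then
$$\chi_\lambda=\chi(\cdot-\lambda-y_\lambda)\Big/\sum_{\lambda'}\chi(\cdot-\lambda'-y_{\lambda'})$$
is a partition of unity which follows the vortices.

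\begin{prop}\label{propE}
For localized framed functions, $E$ is the sum over $\lambda$ of a local quantity of order two. In particular
\begin{equation}\label{Eexp}
E=q(W)+q_3(W,W,W)+O(\|W\|_4^4),
\end{equation}
with $q$ and $q_3$ symmetric. The form $q$ is bounded on $\ell^2$, has a smooth symbol, and $q(Jv)=Q_\perp(v)$ for $v\in\E$.
\end{prop}

\begin{proof}
By density and (IFT), we may assume that $u-\Phi\in L^1$ and $h\in\ell^1$. Let $F(u)=\frac12(|u|^2-\beta)^2$. Since $\Pi((|\Phi|^2-\beta)\Phi)=0$,
$$E=\int\big(F(u)-F(\Phi)\big)=\sum_\lambda\Big(\int\chi_\lambda F(u)-\int\chi F(\Phi)\Big).$$
After the translation $z\mapsto z+\lambda+y_\lambda$, the summand is a smooth function of $W_\lambda$ and of finitely many differences $y_{\lambda+\nu}-y_\lambda$. The terms which are linear in these differences sum to zero. Apart from a local quantity of order two, we are left with
$$\sum_\lambda L_0(W_\lambda),\qquad L_0(f)=2\Re\int\chi(|\Phi|^2-\beta)\ov\Phi f.$$

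The functional $L_0$ vanishes on $\C\Phi$. By Lemma \ref{lemfiber} $(i)$ with $k=0$, we can write $L_0=\sum_jL_j\circ(\tau_j^{-1}-1)$ with bounded functionals $L_j$ on $\sH$. Moreover $L_0(\xi\Phi)=0$ for all $\xi\in\fg$, because the mean of $F(e^{\xi}\Phi)$ does not depend on $\xi$. By \eqref{unip}, this reads $\sum_j\sigma(y,\omega_j)L_j(i\Phi)=0$ for all $y$. Hence $L_j(i\Phi)=0$ for $j=1,2$. Now, by \eqref{CW},
$$\sum_\lambda L_0(W_\lambda)=\sum_{\lambda,j}L_j\big((\cC W)_{\lambda,j}\big)=\sum_{\lambda,j}L_j(\gamma_{\lambda,j}\Phi)+\sum_\lambda(\text{local of order two}).$$
As $L_j(i\Phi)=0$, the term $L_j(\gamma_{\lambda,j}\Phi)$ is a linear function of $\nabla_jy_\lambda$ alone, and it sums to zero. This proves \eqref{Eexp}. To identify $q(Jv)$, apply \eqref{Eexp} and \eqref{init} to $\Phi+\kappa v$ and let $\kappa\to0$.
\end{proof}

With Lemma \ref{lemfiber} $(iii)$ we get $\|Jv\|^2\approx Q_\perp(v)$, hence also $\|\bJ v\|^2\approx Q(v)$. Let $\cH_\perp$ be the planar energy space. We define a bounded operator $R:\ell^2\to\cH_\perp$ by
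$$Q_\perp(RW,f)=q(W,Jf)\quad\text{for all }f\in\cH_\perp.$$
Then $RJ=\mathrm{Id}$. The form $q$ is only known to be positive on the range of $J$, so we need to show that $W$ is close to this range.

\begin{prop}\label{proprange}
For localized framed functions, $\|W-JRW\|_2\lesssim\|W\|_4^2$.
\end{prop}

\begin{proof}
It suffices to bound the distance from $W$ to $J\cH_\perp$. Set
$$\gamma^{\rm lin}_j(h)=\big(\nabla_j\theta-2\sigma(y,\omega_j),\nabla_jy\big),\qquad n_j=\sigma(y,\nabla_jy).$$
Then $\gamma=\gamma^{\rm lin}(h)-(n,0)$, and $\cC(h\Phi)=-\gamma^{\rm lin}(h)\Phi$ by \eqref{unip}. The sequence $n$ is not controlled by $W$, but its curl is:
$$(\nabla_1n_2-\nabla_2n_1)_\lambda=\sigma(y_{\lambda+\omega_1+\omega_2}-y_\lambda,\ y_{\lambda+\omega_2}-y_{\lambda+\omega_1})=O\big((W_\lambda^*)^2\big).$$
For each $k\ne0$, decompose $\widehat n_j=(\varpi_j-1)\widehat{\theta'}+\widehat{n'}_j$ orthogonally in $\C^2$. Then $\||k|\widehat{n'}\|_{L^2}\lesssim\|W\|_4^2$. Define $\widehat{y'}$ by $-2\sigma(\widehat{y'},\omega_j)=\widehat{n'}_j$ and put $h'=(\theta',y')$. We obtain
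$$\gamma^{\rm lin}(h-h')=\gamma-(0,\nabla y'),\qquad\|\nabla y'\|_2\lesssim\|W\|_4^2.$$
By \eqref{CW}, $\widehat V=\widehat W+(\widehat h-\widehat{h'})\Phi$ therefore satisfies $\|\cC\widehat V\|_{L^2}\lesssim\|W\|_4^2$. Since $\widehat W=P\widehat V$, Lemma \ref{lemfiber} $(i)$ bounds the $L^2$ norm of $\operatorname{dist}(\widehat W(k),P\cB_k)$ by $C\|W\|_4^2$. This is the claim.
\end{proof}

We return to $d\in\{0,1\}$ and define
$$\bq(\bW)=\int_{\R^d}\Big(q(W)+\sum_\lambda\int_\C\chi|Z_\lambda|^2\Big)ds,\qquad\cR=\int_{\R^d}\sum_\lambda W^*_\lambda\,(W_\lambda^*+Z_\lambda^*)^2\,ds.$$
Note that $\bq(\bJ v)=Q(v)$.

\begin{prop}\label{propcoer}
For localized framed functions and all $f\in\cH$,
\begin{equation}\label{coer}
|E-\bq(\bW)|\lesssim\cR,\qquad c\|\bW-\bJ f\|^2\le\bq(\bW-\bJ f)+C\cR.
\end{equation}
In particular $E\approx\|\bW\|^2$ if $\delta_0$ is small.
\end{prop}

\begin{proof}
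For the first bound, apply Proposition \ref{propE} at each $s$, and insert the partition $\chi_\lambda$ in $\int|\nabla_su|^2$. For the second, Proposition \ref{proprange} gives
$$c\|W-Jf\|_2^2\le q(W-Jf)+C\|W\|_4^4$$
at each $s$. The component $Z_\lambda-\tau_\lambda^{-1}\nabla_sf$ is controlled by the first inequality of Lemma \ref{lemfiber} $(i)$ and by \eqref{CW}. Finally $\cR\lesssim\delta_0\|\bW\|^2$.
\end{proof}

\subsection{The equation in the moving frames}

Since $\E\subset L^\infty$, equation \eqref{LLL} is locally well-posed in $\Phi+H^3(\R^d;\E)$. The solution conserves $E$, and by the Moser product estimates it continues as long as it remains bounded. By (IFT), a localized frame extends uniquely along the flow as long as $\sup\|W_\lambda\|\ll\delta_0$, and it has the regularity of $u$ in $(t,s)$.

Let $\partial$ be $\partial_t$ or $\partial_s$, and put $Y=g_\lambda^{-1}\partial u$ and $\eta=g_\lambda^{-1}\partial g_\lambda\in\fg$. Then $\partial W_\lambda=Y-\eta(\Phi+W_\lambda)$. Applying $\fn$ gives $\eta+\fn(\eta W_\lambda)=\fn(Y)$, which determines $\eta$ linearly in terms of $Y$. Applying $P$ gives
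\begin{equation}\label{mod}
\partial W_\lambda=PY+B(W_\lambda)Y,\qquad B(W_\lambda)Y:=-P(\eta W_\lambda)=O(W_\lambda^*\|Y\|).
\end{equation}
For $\partial=\partial_s$ we have $Y=Z_\lambda$, and we call $\eta_s$ the corresponding $\eta$. For $\partial=\partial_t$,
$$Y=i\partial_sZ_\lambda+i\eta_sZ_\lambda-i\cL W_\lambda-i\Pi\big(2|W_\lambda|^2\Phi+W_\lambda^2\ov\Phi+|W_\lambda|^2W_\lambda\big).$$
We write $B(W)i\partial_sZ=\partial_s(B(W)iZ)-(\partial_sB(W))iZ$, and denote by $\cO$ any quantity bounded by $C(W^*+Z^*)^2$. With Lemma \ref{lemlocal} and \eqref{CW}, we arrive at
\begin{equation}\label{system}
\begin{gathered}
\partial_tW=P(i\partial_sZ-i\cL W)+\cO+\partial_s\cO,\qquad\partial_sW=PZ+\cO,\\
P\cC W=\cO,\qquad\cC Z=\cO.
\end{gathered}
\end{equation}
Each $\cO$ has norm $\lesssim\|\bW\|^2$ in $L^1(\R^d;\ell^1)$. If $d=0$, it is local of order two.

By \eqref{mod}, $\|\partial_sW\|\lesssim\|Z\|$. The Sobolev inequality in $s$ then gives, for $f\in\cH$,
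\begin{equation}\label{sob}
\sup_{\lambda,s}\|W_\lambda-(Jf)_\lambda\|_\sH^2\lesssim\|\bW-\bJ f\|\,\big(\|\bW\|+\|f\|_\cH\big).
\end{equation}
Take $f=0$ and use $\|\bW\|^2\approx E$. A continuity argument shows that \emph{a localized framed datum with $\|\bW\|$ small generates a global solution, framed at all times, with $\|\bW(t)\|^2\approx E$.}

\section{Comparison with the linear flow}\label{s4}

\subsection{Pairing with a dispersive wave}

Let $\phi\in\cD$, and let $m(k)$ be an operator-valued symbol which is smooth for $k\ne0$. By \eqref{waves} and stationary phase,
\begin{equation}\label{decay}
\sup_{\lambda,s}\big\|\big(m(D)\partial_s^j(\tau_\cdot^{-1}\phi(t))\big)_\lambda\big\|\le\rho(t):=C_\phi\jap t^{-1-d/2}.
\end{equation}
Only finitely many $m$ and $j$ will occur. We choose $C_\phi$ valid for all of them and for $\|\phi(t)\|_{L^\infty}$, with $C_{\eps\phi}=\eps C_\phi$.

Let $u$ be a localized framed solution, and let $w=RW$ at each $(t,s)$. We set
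$$c_\phi(t)=Q(w(t),\phi(t)),$$
with the derivatives in $s$ placed on $\phi$. This involves $w$ only at frequencies $k$ away from $0$.

\begin{prop}\label{propslow}
We have
$$|c_\phi-\bq(\bW,\bJ\phi)|+|c_\phi'|\lesssim\rho\,\|\bW\|^2.$$
If $d=0$, then $c_\phi=q(W,J\phi)$ and
\begin{equation}\label{Tform}
c_\phi'=\cT_t(W,W)+O(\rho\|W\|_3^3),
\end{equation}
where $\cT_t$ is a symmetric bilinear form on $\ell^2$ which depends only on $\phi$ and has norm $\lesssim\rho(t)$.
\end{prop}

\begin{proof}
We work at frequencies $k\neq0$. We write $\equiv$ for equality modulo finitely many terms $m(D)\partial_s^j\cO$, with $m$ smooth for $k\neq0$. By \eqref{decay}, such terms contribute $O(\rho\|\bW\|^2)$ when they are paired with $\phi$.

Let $V_\lambda=\tau_\lambda^{-1}w$. Then $\widehat V(k)=R(k)\widehat W(k)$, where $R(k):\sH_\C\to\cB_k$ is smooth for $k\ne0$ and $R(k)P=\mathrm{Id}$ on $\cB_k$. By Lemma \ref{lemfiber} $(ii)$, the operator $P\cC(k)$ on $P\sH_\C$ has closed range and a kernel of constant dimension. Its pseudo-inverse is therefore smooth in $k$. Since $1-PR(k)$ vanishes on this kernel, it has the form $m(k)P\cC(k)$. By \eqref{system}, $W\equiv PV$.

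In the same way $Z\equiv V'$, where $\widehat{V'}(k)$ is the orthogonal projection of $\widehat Z(k)$ on $\cB_k$. Applying $R(k)$ to $\partial_sW\equiv PZ$, we find $\partial_sV\equiv V'\equiv Z$. This proves the bound on $c_\phi-\bq(\bW,\bJ\phi)$.

The functions $e^\xi\Phi$ are all static solutions, so $\cL(\xi\Phi)=0$ and $\cL P=\cL$. Moreover, $\cL$ and multiplication by $i$ on $\sH$ preserve $\cB_k$. Applying $R(k)$ to the first equation of \eqref{system}, we get
$$\partial_tV\equiv i\partial_s^2V-i\cL V.$$
Thus $w$ solves \eqref{lin} modulo $\equiv$. As the linear flow preserves $Q$, only the error terms contribute to $c_\phi'$. If $d=0$ they are local of order two, and their quadratic part defines $\cT_t$.
\end{proof}

\subsection{The main estimate}

Conservation of energy turns the control of the scalar $c_\phi$ into an estimate in norm.

\begin{prop}\label{propmain}
Let $u$ be a localized framed solution on an interval containing $t_0$ and $t_1$, and let $\phi\in\cD$. Set $\bD=\bW-\bJ\phi$ and $M^2=E+Q(\phi)$. Then, with absolute constants,
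\begin{equation}\label{main1}
\|\bD(t_1)\|^2\lesssim\|\bD(t_0)\|^2+M^2\big(\rho(t_0)+\rho(t_1)\big)+|c_\phi(t_1)-c_\phi(t_0)|,
\end{equation}
and consequently
\begin{equation}\label{main2}
\|\bD(t_1)\|^2\lesssim\|\bD(t_0)\|^2+M^2\Big(\rho(t_0)+\rho(t_1)+\Big|\int_{t_0}^{t_1}\rho\Big|\Big).
\end{equation}
\end{prop}

\begin{proof}
We have $\|\bW\|+\|\bJ\phi\|\lesssim M$. Writing $\bW=\bD+\bJ\phi$ in the last two factors of $\cR$, we obtain
\begin{equation}\label{Rbound}
\cR\lesssim\delta_0\|\bD\|^2+\rho M^2.
\end{equation}
By Propositions \ref{propcoer} and \ref{propslow},
\begin{equation}\label{expand}
\bq(\bD)=\bq(\bW)-2\bq(\bW,\bJ\phi)+Q(\phi)=E+Q(\phi)-2c_\phi+O(\cR+\rho M^2).
\end{equation}
The quantity $E+Q(\phi)$ does not depend on time. We subtract \eqref{expand} at time $t_0$ from \eqref{expand} at time $t_1$, and use \eqref{coer} at time $t_1$. For $\delta_0$ small the term $\delta_0\|\bD(t_1)\|^2$ is absorbed, which gives \eqref{main1}. Then \eqref{main2} follows from Proposition \ref{propslow}.
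\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{init}, $\|\bW(0)-\eps\bJ v_0\|\lesssim\eps^2$. So the solution is global and framed, with $E\lesssim\eps^2$. Given $\eta\in(0,1)$, choose $\phi\in\cD$ with $\|\phi(0)-v_0\|_\cH\le\eta$, and apply \eqref{main2} to $\eps\phi$ with $t_0=0$. Since $S(t)$ is an isometry of $\cH$,
$$e_\eps(t)^2\lesssim\eps^4+\eps^2\eta^2+C_\phi\,\eps^3\Big(1+\int_0^{|t|}\jap r^{-1-d/2}dr\Big),$$
with a constant depending only on $v_0$. Divide by $\eps^2$, let $\eps\to0$ and then $\eta\to0$. This proves $(i)$ and $(ii)$. If $S(t)v_0$ belongs to $\cD$, we take $\eta=0$.

Finally, $\sup_{\lambda,s}\|(JS(t)v_0)_\lambda\|\to0$ as $|t|\to\infty$, by \eqref{decay}, the Sobolev inequality and density. Together with \eqref{sob}, this gives \eqref{heal} and its planar counterpart.
\end{proof}

\section{Scattering around the Abrikosov lattice}\label{section5}

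\subsection{Compactness}

\begin{lemma}\label{lemcomp}
Let $u_n$ be localized framed solutions with $\sup_{n,t}\|\bW_n(t)\|<\infty$, defined either on $\R$ or on intervals $[T_0,T_n]$ with $T_n\to\infty$. After applying symmetries $e^{\xi_n}$, a subsequence converges locally uniformly to a bounded framed solution on $\R$, respectively on $[T_0,\infty)$. Moreover $\bW_n(t)\rightharpoonup\bW(t)$ for each $t$.
\end{lemma}

\begin{proof}
A symmetry $e^\xi$ changes the frame but not $\bW$ or $\gamma$. We use it to ensure that $h_0=0$ at one fixed $(t,s)$. The $u_n$ are uniformly bounded. Uniformly in $(n,t,z)$, the function $\nabla_su_n$ is bounded in $L^2_s$, and by the equation $\partial_tu_n$ is bounded in $L^\infty_s+H^{-1}_s$. Hence the maps $(t,s)\mapsto u_n\in L^\infty(\C)$ are uniformly H\"older continuous.

By (IFT) and $|\gamma|\le\delta_0$, each $h_\lambda$ is then locally bounded and equicontinuous. The theorems of Ascoli and Montel give locally uniform convergence of $u_n$ and of the frames along a subsequence. We can pass to the limit in the equation, in the sense of distributions, and in Definition \ref{dfframe}. The bounded sequence $\bW_n(t)$ converges to $\bW(t)$ as a distribution, hence weakly.
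\end{proof}

\subsection{Vortex lines}

\begin{proof}[Proof of Theorem \ref{thmC}]
$(i)$ Choose $\phi_n\in\cD$ with $\phi_n(0)\to v_+$ in $\cH$. The $H^1$ norm of $\phi_n(t)$ is bounded in $t$, and its $L^\infty$ norm tends to zero. By \eqref{init} we can choose $T_n\to\infty$ such that the datum $u_n(T_n)=\Phi+\phi_n(T_n)$ is framed, with
$$\sup_{\lambda,s}\|W_{n,\lambda}(T_n)\|+\|\bW_n(T_n)-\bJ\phi_n(T_n)\|\to0.$$
The energies of the $u_n$ are bounded. Let $\phi\in\cD$ and $0\le t\le T_n$. As long as the frame exists on $[t,T_n]$, \eqref{main2} gives
\begin{equation}\label{back}
\|\bW_n(t)-\bJ\phi(t)\|^2\lesssim\|\phi(0)-v_+\|_\cH^2+C(\phi,v_+)\jap t^{-1/2}+o(1),
\end{equation}
where $o(1)$ tends to zero as $n\to\infty$.

First fix one $\phi$ close to $v_+$, and then take $T_0$ large. By \eqref{back}, \eqref{sob} and \eqref{decay}, we have $\sup\|W_{n,\lambda}\|\ll\delta_0$ for $t\ge T_0$ and $n$ large. So the solutions and their frames exist on $[T_0,T_n]$. If $v_+$ is small they exist on $\R$, since $E$ is small. The limit given by Lemma \ref{lemcomp} satisfies \eqref{back}, without the $o(1)$, for every $\phi\in\cD$. We let $t\to\infty$, and then $\phi(0)\to v_+$.

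$(ii)$ Since $\rho$ is integrable, Proposition \ref{propslow} shows that $\bq(\bW(t),\bJ\phi(t))$ converges for each $\phi\in\cD$. As $\bW(t)$ is bounded, the same holds for all $S(t)f$ with $f\in\cH$. The limit is a bounded linear form in $f$, which defines $v_+$.

Let $\bD=\bW-\bJ S(t)v_+$. Approximating $v_+$ by elements of $\cD$ in \eqref{Rbound}, we get $\cR\lesssim\delta_0\|\bD\|^2+o(1)$ as $t\to\infty$. Expanding as in \eqref{expand},
$$\bq(\bD)=E-Q(v_+)+O(\delta_0\|\bD\|^2)+o(1).$$
The conclusion follows from \eqref{coer} and the boundedness of $\bq$.

$(iii)$ For $f\in\cH$,
$$Q(v_+-\eps v_0,f)=\lim_{t\to\infty}\bq\big(\bW-\eps\bJ S(t)v_0,\bJ S(t)f\big)=o(\eps)\|f\|_\cH$$
by Theorem \ref{thmA}. Finally $E=\eps^2Q(v_0)+O(\eps^3)$.
\end{proof}

\subsection{The second iterate in the plane}

From now on $d=0$, and $\rho$ is no longer integrable. We replace the non-resonant wave of Theorem \ref{thmB} by its multiple of size $\eps$, which we still call $\phi$. Constants may depend on the original wave, so that $\rho\lesssim\eps\jap t^{-1}$ and $\|\phi(t)\|_{L^2}\lesssim\eps$.

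\begin{lemma}\label{lemsecond}
Let $F=-i\Pi(2|\phi|^2\Phi+\phi^2\ov\Phi)$. For $0\le t\le T$,
$$\Big\|\int_t^TS(T-r)F(r)\,dr\Big\|_\cH\lesssim\eps^2\jap t^{-1}.$$
\end{lemma}

\begin{proof}
On $\Sigma$ we have $|\nabla\mu(\eta)-\nabla\mu(\eta')|\gtrsim|\eta-\eta'|$, since $\nabla\mu$ is injective and its differential is invertible. With \eqref{waves}, split $F=F^0+F^2$, where
$$F^0=-2i\,\Pi\big((|\phi_+|^2+|\phi_-|^2)\Phi+\phi_+\phi_-\ov\Phi\big).$$

\smallskip\noindent\underline{The term $F^0$.} We have $F^0=\int\alpha(r,k)\Phi_k\,dk$, with
$$\alpha(r,k)=\int m(k,\eta)e^{-ir(\mu(\eta)-\mu(\eta-k))}\,d\eta.$$
Here $m$ is smooth, of size $\eps^2$, and supported where $\eta,\eta-k\in\Sigma$. In particular $k$ stays away from $\Lambda\setminus\{0\}$. The gradient of the phase in $\eta$ has size $\approx|k|$, and its higher derivatives are $O(|k|)$. Integration by parts gives $|\alpha|\lesssim\eps^2\jap{rk}^{-N}$ for all $N$.

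The function $\alpha+\alpha^\sharp$ is given by the same integral, with amplitude $m(k,\eta)+\ov{m(-k,\eta-k)}$. By the proof of Lemma \ref{lemBloch},
$$m(0,\eta)=-2i\big(\vartheta(|\alpha_1|^2+|\alpha_2|^2)+\ov b\,\alpha_1\ov{\alpha_2}\big)(\eta).$$
This is purely imaginary, because $\ov b\alpha_1\ov{\alpha_2}=(\mu-a)|\alpha_1|^2$ by \eqref{eigen}. The amplitude of $\alpha+\alpha^\sharp$ thus vanishes at $k=0$, and $|\alpha+\alpha^\sharp|\lesssim\eps^2|k|\jap{rk}^{-N}$. By \eqref{Qequiv}, $\|F^0(r)\|_\cH\lesssim\eps^2\jap r^{-2}$, which suffices.

\smallskip\noindent\underline{The term $F^2$.} Its coefficients at the frequencies $\pm k$ are integrals over $\eta$ with smooth amplitudes and phases $\mp r(\mu(\eta)+\mu(k-\eta))$. Away from the diagonal $k=2\eta$ these phases are non-stationary in $\eta$, and the contribution is $O(\eps^2\jap r^{-N})$ in $L^2$.

Near the diagonal, $k$ stays away from $\Lambda$ and $\mu(k)\neq\mu(\eta)+\mu(k-\eta)$, by the non-resonance condition. There $S(T-r)$ is the sum of the factors $e^{\pm i(T-r)\mu(k)}$ times smooth projections, so we can integrate explicitly in $r$. The two boundary terms are oscillatory integrals in $\eta$ whose Hessian is close to $2\nabla^2\mu(\eta)$, hence invertible. They are $O(\eps^2\jap t^{-1})$ uniformly in $k$, and therefore in $\cH$.
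\end{proof}

The next step transfers this bound to the form $\cT$ of \eqref{Tform}. Its point is that the second argument is only measured in the energy norm.

\begin{lemma}\label{lemT}
For $0\le t\le T$ and $f_0\in\cH$, the quantity $\Gamma_t(f_0)=\int_t^T\cT_r(J\phi(r),JS(r)f_0)\,dr$ satisfies
$$|\Gamma_t(f_0)|\lesssim\eps^2\jap t^{-1}\|f_0\|_\cH.$$
\end{lemma}

\begin{proof}
By density we may take $f_0\in\E$, and we put $f=S(\cdot)f_0$. Let $v$ be any solution of \eqref{lin} in $\E$, and consider the nonlinear solution equal to $\Phi+\kappa v(t)$ at time $t$. On the compact interval $[t,T]$, as $\kappa\to0$,
$$W=\kappa Jv+\kappa^2W_2[v,v]+O(\kappa^3)\quad\text{in }\ell^2,$$
with $W_2$ symmetric and bilinear. The term $W_2[v,v]$ is the sum of $J$ applied to the second Duhamel iterate, and of the second order term in \eqref{init}. The latter is $O(\|v\|_{L^\infty}\|v\|_{L^2})$. By Lemma \ref{lemsecond},
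\begin{equation}\label{W2}
\|W_2[\phi,\phi]\|_2\lesssim\eps^2\jap t^{-1}\quad\text{on }[t,T].
\end{equation}

Write $[\,\cdot\,]_t^T$ for the variation between $t$ and $T$. Identity \eqref{Tform} at order $\kappa^2$, after polarization in $v$, gives
$$\Gamma_t(f_0)=\big[q(W_2[\phi,f],J\phi)\big]_t^T.$$
Conservation of the energy \eqref{Eexp} at order $\kappa^3$ gives
$$\big[2q(Jv,W_2[v,v])+q_3(Jv,Jv,Jv)\big]_t^T=0.$$
We take $v=\phi+f$ and keep the terms which are linear in $f$. This yields
$$4\Gamma_t(f_0)=-\big[2q(Jf,W_2[\phi,\phi])+3q_3(J\phi,J\phi,Jf)\big]_t^T.$$
We conclude by \eqref{W2} and $|q_3(J\phi,J\phi,Jf)|\lesssim\|J\phi\|_\infty\|J\phi\|_2\|Jf\|_2$.
\end{proof}

\subsection{Scattering solutions in the plane}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $T>0$, and let $u$ be the solution with $u(T)=\Phi+\phi(T)$. By \eqref{init} it is global and framed, with $\|W\|_2\lesssim\eps$. The difference $D=W-J\phi$ satisfies $\|D(T)\|_2\lesssim\eps^2\jap T^{-1}$. For $r\ge0$,
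\begin{equation}\label{L34}
\|W(r)\|_4^2\lesssim\eps^2\jap r^{-1}+\|D\|_2^2,\qquad\|W(r)\|_3^3\lesssim\eps^3\jap r^{-1}+\eps\|D\|_2^2.
\end{equation}

Let $w=RW$ and $\psi(r)=S(-r)w(r)$. The operator $-Pi\cL$ is bounded on $\ell^2$, and $Pi\cL J=Ji\cL$. Hence \eqref{system} and Proposition \ref{proprange} give $\|\psi'(r)\|_\cH\lesssim\|W(r)\|_4^2$. Integrating by parts in time and using Lemma \ref{lemT}, for $0\le t\le T$,
$$\Big|\int_t^T\cT_r(J\phi,Jw)\,dr\Big|=\Big|\Gamma_t(\psi(t))+\int_t^T\Gamma_r(\psi'(r))\,dr\Big|\lesssim\frac{\eps^3}{\jap t}+\eps^2\int_t^T\frac{\|W\|_4^2}{\jap r}\,dr.$$
Now decompose
$$\cT(W,W)=\cT(D,D)+2\cT(J\phi,Jw)+2\cT(J\phi,W-Jw)-\cT(J\phi,J\phi).$$
The first term is $O(\rho\|D\|_2^2)$, and we have just estimated the integral of the second. The third is $O(\rho\eps\|W\|_4^2)$ by Proposition \ref{proprange}. The integral of the fourth is $\Gamma_t(\phi(0))$. With \eqref{Tform} and \eqref{L34}, we obtain
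$$|c_\phi(T)-c_\phi(t)|\lesssim\frac{\eps^3}{\jap t}+\eps\int_t^T\frac{\|D(r)\|_2^2}{\jap r}\,dr.$$
By \eqref{main1}, the same bound holds for $\|D(t)\|_2^2$. Thus $N=\sup_{[0,T]}\jap t\|D(t)\|_2^2$ satisfies $N\lesssim\eps^3+\eps N$. For $\eps$ small this gives $N\lesssim\eps^3$, uniformly in $T$. We let $T\to\infty$ and apply Lemma \ref{lemcomp}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{proppos}}\label{appA}

Write $k=\sqrt x\,e^{i\psi}$ and $A=\omega_1^2=2\pi/\sqrt3$. On $K$ we have $x\le A/3<1.21$. The first shells of $\Lambda$ are $|\lambda|^2=A,3A,4A$, with six points each, and $e^{-A}\approx0.026580$, $\beta\approx1.159595$. By Lemma \ref{lemBloch},
$$e^x(a-|b|)=2G-\beta e^x-|F(k)|,$$
where
$$G=\sum_\lambda e^{-|\lambda|^2}\cosh(2\lambda\cdot k),\qquad F(k)=\sum_\lambda e^{-|\lambda|^2+2\lambda k}=\beta+\sum_{n\ge1}c_nk^{6n}.$$
The coefficients $c_n=\frac{2^{6n}}{(6n)!}\sum_\lambda\lambda^{6n}e^{-|\lambda|^2}$ are real. Poisson summation gives $\sum e^{-r|\lambda|^2}=r^{-1}\sum e^{-|\lambda|^2/r}$. Differentiating at $r=1$, we get $\sum|\lambda|^2e^{-|\lambda|^2}=\beta/2$. Thus $2G=2\beta+\beta x+O(x^2)$, which proves the upper bound and the expansion of $b$.

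All the terms in the series of $\cosh$ are nonnegative. For a lower bound we keep, beyond degree two, only the degrees $4$, $6$ and $8$ of the first shell. The numbers $\xi_j=2\sqrt{Ax}\cos(\psi-2\pi j/3)$, $j=0,1,2$, satisfy
$$\sum\xi_j^4=18A^2x^2,\qquad\sum\xi_j^6=(54+12\cos^23\psi)A^3x^3,\qquad\sum\xi_j^8\ge162A^4x^4.$$
Therefore
$$2G\ge2\beta+\beta x+1.0493\,x^2+(0.3806+0.084\cos^23\psi)\,x^3+0.073\,x^4.$$
On the other hand, $\beta e^x\le\beta+\beta x+0.58\,x^2+0.1933\,x^3+0.064\,x^4$ for $x\le1.21$. Summation of the rapidly convergent series for $c_n$ gives
$$c_1\approx0.6646,\qquad c_2\approx0.00495,\qquad\sum_{n\ge3}|c_n|(1.21)^{3n-6}<10^{-4}.$$
Hence
$$e^x(a-|b|)\ge0.469\,x^2+(0.187+0.084\cos^23\psi)\,x^3-0.01\,x^6+\beta-|\beta+c_1k^6|.$$
By symmetry we may assume that $0\le\psi\le\pi/6$.

\smallskip\noindent\underline{First case: $\psi\le\pi/12$.} Then $\cos^23\psi\ge1/2$. Since $k\in K$, we also have $x\le A/(4\cos^2(\pi/12))<0.973$. Using $|\beta+c_1k^6|\le\beta+0.67x^3$,
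$$e^x(a-|b|)\ge x^2\,(0.469-0.441\,x-0.01\,x^4)\ge0.03\,x^2.$$

\smallskip\noindent\underline{Second case: $\psi\ge\pi/12$.} Then $\Re k^6\le0$, so that $|\beta+c_1k^6|\le\beta+c_1^2x^6/(2\beta)\le\beta+0.194\,x^6$. Thus
$$e^x(a-|b|)\ge x^2\,(0.469-0.204\,x^4)\ge0.03\,x^2.$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABN} A. Aftalion, X. Blanc and F. Nier. Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates. \emph{J. Funct. Anal.} 241 (2006).

\bibitem{Cheng} Q. Cheng. The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability. arXiv:2612.12459.

\bibitem{Cod} I. Coddington, P. Engels, V. Schweikhard and E. A. Cornell. Observation of Tkachenko oscillations in rapidly rotating Bose--Einstein condensates. \emph{Phys. Rev. Lett.} 91 (2003).

\bibitem{DS} G. Di Fratta and V. V. Slastikov. The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates. arXiv:2611.17543.

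\bibitem{FMS} R. L. Frank, F. M\'ehats and C. Sparber. Averaging of nonlinear Schr\"odinger equations with strong magnetic confinement. \emph{Commun. Math. Sci.} 15 (2017).

\bibitem{GGT} P. G\'erard, P. Germain and L. Thomann. On the cubic lowest Landau level equation. \emph{Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem{GST} P. Germain, V. Schwinte and L. Thomann. On the stability of the Abrikosov lattice in the Lowest Landau Level. arXiv:2404.06085.

\bibitem{GNT1} S. Gustafson, K. Nakanishi and T.-P. Tsai. Global dispersive solutions for the Gross--Pitaevskii equation in two and three dimensions. \emph{Ann. Henri Poincar\'e} 8 (2007).

\bibitem{GNT2} S. Gustafson, K. Nakanishi and T.-P. Tsai. Scattering theory for the Gross--Pitaevskii equation in three dimensions. \emph{Commun. Contemp. Math.} 11 (2009).

\bibitem{KMV} R. Killip, J. Murphy and M. Visan. The final-state problem for the cubic-quintic NLS with nonvanishing boundary conditions. \emph{Anal. PDE} 9 (2016).

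\bibitem{MS} S. I. Matveenko and G. V. Shlyapnikov. Tkachenko modes and their damping in the vortex lattice regime of rapidly rotating bosons. \emph{Phys. Rev. A} 83 (2011).

\bibitem{Nak} K. Nakanishi. Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation. \emph{SIAM J. Math. Anal.} 32 (2001).

\bibitem{Nier} F. Nier. Bose--Einstein condensates in the lowest Landau level: Hamiltonian dynamics. \emph{Rev. Math. Phys.} 19 (2007).

\bibitem{OAI} OpenAI. An atomic certificate for triangular-lattice universal optimality. Preprint, September 2026.

\bibitem{ST} I. M. Sigal and T. Tzaneteas. On stability of Abrikosov vortex lattices. \emph{Adv. Math.} 326 (2018).

\bibitem{SHM} J. Sinova, C. B. Hanna and A. H. MacDonald. Quantum melting and absence of Bose--Einstein condensation in two-dimensional vortex matter. \emph{Phys. Rev. Lett.} 89 (2002).

\bibitem{Tao} T. Tao. A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. \emph{Dyn. Partial Differ. Equ.} 4 (2007).

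\bibitem{Tk} V. K. Tkachenko. Stability of vortex lattices. \emph{Sov. Phys. JETP} 23 (1966).

\end{thebibliography}

\end{document}
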